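\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\eq#1{Eq.~(\ref{#1})}
\def\cD{\mathcal{D}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\cI{\mathcal{I}}
\def\hD{\hat{D}}
\begin{document}

\title{Thermodynamically conjugate variables on arbitrary null surfaces in higher derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty and Padmanabhan [arXiv:1408.4791] found variables in Lanczos-Lovelock gravity whose variations on a null surface reduce to $s\delta T$ and $T\delta s$, provided the background or the variation is suitably stationary. We remove the stationarity conditions and the restriction to Lanczos-Lovelock models. For covariant Lagrangians of the metric and differential forms, with any number of derivatives, we prove that the surface variation of the action on any null surface is exactly $s\delta T+\rho\,\delta\varphi+\Pi\,\delta X$, up to total derivatives. Here $\varphi$ are the potentials of the forms, $X$ are boost invariant state variables, and the fluxes $\Pi$ are linear in thermodynamic forces. The entropy agrees with Wald's in equilibrium and with Wall's to first order, and it obeys an exact balance law. For Lagrangians built from the curvature tensor we obtain it in closed form. The structure also constrains the entropy beyond linear order: Dong's entropy is compatible with it in all Lanczos-Lovelock, quadratic and cubic theories, but fails in a quartic one.
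\end{abstract}
\maketitle

\section{Introduction}

A null surface acts as a horizon for suitable observers, who assign it a temperature $T$ and an entropy density $s$. In general relativity these two quantities can be read off from the action. Parattu, Majhi and Padmanabhan \cite{PMP} showed that the variation of its surface term splits into $s\delta T$ and $T\delta s$. Chakraborty and Padmanabhan \cite{CP} extended this to Lanczos-Lovelock gravity, using the connection $\Gamma^a_{bc}$ and a density $U_a{}^{bcd}$ proportional to $\partial L/\partial R^a{}_{bcd}$. Their derivation needs stationarity conditions, either on the background or on the variation, and it relies on the special form of the Lanczos-Lovelock Lagrangian.

Later work has relaxed these assumptions in several ways.
\begin{itemize}
\item In general relativity, the surface variation on an arbitrary null surface is known exactly \cite{PCMP,LMPS,HF,CFL}, and so are the associated entropy balance laws \cite{RB,SST}.
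\item Null boundary terms have been found for Lanczos-Lovelock gravity \cite{ChP} and, with auxiliary fields, for Lagrangians without derivatives of the curvature \cite{JZ}.
\item In general theories, Wall \cite{Wall} constructed an entropy obeying the second law to first order about a Killing horizon; see also \cite{Bh,WY}. Hollands, Wald and Zhang \cite{HWZ} and Visser and Yan \cite{VY} showed that the surface variation on a Killing horizon is a total variation when the surface gravity is held fixed.
\item Wall's entropy has been extended beyond first order \cite{HKR,DR,KTZ}. These constructions use the field equations and work order by order in a derivative expansion.
\end{itemize}
To our knowledge, the exact results are thus confined to special theories, while the results for general theories need a Killing horizon or small couplings.

In this paper we give a result that is exact and holds in general theories. It assumes no symmetry, no expansion and no field equations. We show the following.
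(a) On every null surface the surface variation has the thermodynamic form of \eq{main}, which identifies a variable $s$ conjugate to $T$.
(b) This variable obeys the exact balance law of \eq{balance}.
(c) Any $s$ with property (a) gives the Wald entropy on a Killing horizon and the Wall entropy to first order about it.
(d) For Lagrangians built from the curvature tensor, $s$ is given by the geometrical formula in \eq{closed}. It differs at nonlinear order from Dong's formula \cite{Dong}, and the difference cannot in general be removed.

Two of our tools are borrowed. The classification of terms by boost weight comes from \cite{IW,Wall}, and the device of moving null derivatives between factors comes from \cite{Wall,HKR}. There the device is applied to the field equation. We apply it to the surface variation itself, with the surface gravity allowed to vary, and keep all nonlinear terms.

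Section \ref{sec:theories} describes the theories. Section \ref{sec:EH} sets up the geometry and recalls the Einstein-Hilbert case. The main result is proved in Sec.~\ref{sec:main}, and the balance law and uniqueness in Sec.~\ref{sec:dyn}. Section \ref{sec:closed} derives the closed formula. Two appendices contain technical details and an example.

The signature is $(-,+,\ldots,+)$, the dimension is $D\geq3$, and $G=\hbar=c=1$. Indices $a,b,\ldots$ refer to spacetime and $A,B,\ldots$ to the $D-2$ transverse directions. A centred dot denotes contraction, and $*$ denotes a sum of contractions whose coefficients will not matter.

\section{A Brief Introduction to Higher Derivative Theories}\label{sec:theories}

We consider actions
\begin{equation}\label{action}
\mathcal{A}=\int d^Dx\sqrt{-g}\,L,\qquad L=F(\cI_1,\ldots,\cI_N).
\end{equation}
Here $F$ is any smooth function. Each $\cI_i$ is a scalar polynomial in the metric and its inverse, the volume form, and the symmetrized derivatives $\nabla^kR_{abcd}$ and $\nabla^k\psi$ with $k\geq0$. The symbol $\psi$ stands for finitely many differential forms of any degree, including scalars and vectors. The variation is
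\begin{equation}
\delta(\sqrt{-g}L)=\sqrt{-g}\left(E_{ab}\delta g^{ab}+E_\psi\cdot\delta\psi+\nabla_c\theta^c\right).
\end{equation}

We need two standard facts. First, by Lemma 3.1 of \cite{IW}, one can choose
\begin{equation}\label{theta}
\theta^c=2P_a{}^{bcd}\delta\Gamma^a_{bd}+S^{cab}\delta g_{ab}
+\sum_kV_k^c\cdot\delta(\nabla^kR)+\sum_kW_k^c\cdot\delta(\nabla^k\psi).
\end{equation}
The tensor $P^{abcd}$ is the variational derivative of $L$ with respect to $R_{abcd}$, treated as an independent field. All coefficients arise from integration by parts, so they are sums of polynomial covariant tensors multiplied by derivatives of $F$. The $V_k$ are absent if $L$ contains no derivatives of the curvature.

Second, for the variation $\pounds_\xi$ generated by any vector field, the Noether identity
\begin{equation}\label{noether}
\theta^c(\pounds_\xi)-\xi^cL=C^c{}_d\,\xi^d+\nabla_dJ^{cd}
\end{equation}
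holds off shell, with $J^{cd}$ local and antisymmetric \cite{IW2}. The tensor $C_{ab}$ equals $2E_{ab}$ plus terms linear in $E_\psi$. If further matter with stress tensor $T_{ab}$ is coupled to the metric, the field equations give $C_{ab}=T_{ab}$.

\section{Conjugate Variables in the Einstein-Hilbert Action and Possible Generalization}\label{sec:EH}

\subsection{Gaussian null coordinates and state variables}

Let $\cN$ be a smooth null surface, foliated by spacelike cuts $u=\text{constant}$. The parameter $u$ need not be affine. Near $\cN$, which lies at $r=0$, we use the same coordinates as \cite{CP}:
\begin{equation}\label{gnc}
ds^2=-2r\alpha\,du^2+2\,du\,dr-2r\beta_A\,du\,dx^A+\mu_{AB}\,dx^Adx^B .
\end{equation}
An overdot means $\partial_u$. On $\cN$ we define
\begin{equation}
\kappa=\alpha,\qquad T=\frac{\kappa}{2\pi},\qquad K_{AB}=\tfrac12\dot\mu_{AB},\qquad \bar K_{AB}=\tfrac12\partial_r\mu_{AB},\qquad K=\mu^{AB}K_{AB}.
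\end{equation}
The temperature $T$ is an arbitrary function of $u$ and $x^A$. The covariant derivative, curvature and volume form of a cut are $\hD_A$, $\hat R_{ABCD}$ and $\hat\epsilon$.

A change of clock, $u=h(u')$ and $r=r'/h'$ with $h'>0$, preserves \eq{gnc}. A quantity $Y$ on $\cN$ has \emph{weight} $w$ if it transforms into $(h')^wY$. The surface gravity transforms instead as a connection, $\kappa\to h'\kappa+h''/h'$. Hence
\begin{equation}
\cD Y=\dot Y-w\kappa Y
\end{equation}
has weight $w+1$, and $\cD$ obeys the Leibniz rule. An infinitesimal change of clock is generated by $\xi=f(u)\partial_u-r\dot f\partial_r$, and acts as
\begin{equation}\label{clock}
\delta_\xi\kappa=\partial_u(\dot f+\kappa f),\qquad \delta_\xi Y=f\dot Y+w\dot fY .
\end{equation}

Apart from $\kappa$, the Taylor coefficients of the metric at $r=0$ are $\partial_r^n\mu_{AB}$, $\partial_r^n\beta_A$ and $\partial_r^{n+1}\alpha$, which have weight $-n$. We expand $\psi$ in the coframe $(du,\,dr-r\alpha\,du,\,dx^A)$, whose elements only rescale under a change of clock. The Taylor coefficients of these components also have definite weights. Since $\psi$ is antisymmetric, the only ones of positive weight are the potentials
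\begin{equation}
\varphi=\psi_{uA\ldots B}\big|_{r=0},
\end{equation}
which have weight one. We denote all these coefficients, other than $\kappa$, by $\Phi$.

We call the following tensors \emph{generators}:
\begin{equation}\label{gen}
\cD^k\hD^jZ,\qquad Z\in\{\Phi,\ \mu^{AB},\ \hat\epsilon,\ \hat R_{ABCD},\ \dot\mu_{AB},\ \partial_A\kappa\},\qquad j,k\geq0 .
\end{equation}
Every $Z$ in this list has weight at most one. Let $\cW_w$ be the set of finite sums of contracted products of generators of total weight $w$, with coefficients that are smooth functions of the $\cI_i$. Free transverse indices are allowed. Appendix \ref{app:id} establishes two properties:
\begin{itemize}
\item[(i)] $\cD$ maps $\cW_w$ into $\cW_{w+1}$, and $\hD$ maps $\cW_w$ into itself.
\item[(ii)] On $\cN$, every component of $\nabla^kR$ or $\nabla^k\psi$ lies in $\cW_w$. Here $w$ is the number of $u$ indices minus the number of $r$ indices, with all indices lowered.
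\end{itemize}

We call the elements of $\cW_0$ \emph{state variables}, because their values on a cut do not depend on the clock. Examples are $\mu_{AB}$, the scalars $\cI_i$ and $K_{AB}\bar K^{AB}$. They need not be independent, and some of them vanish in equilibrium. The \emph{forces} are the quantities
\begin{equation}\label{forces}
\dot X\quad(X\in\cW_0),\qquad \partial_AT,\qquad \varphi,
\end{equation}
together with their transverse derivatives. All forces have weight one.

\subsection{The Einstein-Hilbert action}

On $\cN$ we have $\sqrt{-g}=\sqrt\mu$. The surface contributes $\int du\,d^{D-2}x\,\Theta$ to the variation of the action of the region $r>0$, where
\begin{equation}
\Theta=-\sqrt\mu\,\theta^r .
\end{equation}
We write $\simeq$ for equality up to $\partial_u\vartheta^u+\partial_A\vartheta^A$, with $\vartheta$ local in the fields and their variations and with no explicit dependence on $u$. The freedom to add an identically conserved current to $\theta^c$ produces only such terms. Unless stated otherwise, variations preserve the form of \eq{gnc}, with $\delta\alpha$, $\delta\beta_A$, $\delta\mu_{AB}$ and $\delta\psi$ arbitrary.

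For $L=R/16\pi$ one has $16\pi\Theta=\sqrt\mu\,(2\delta\kappa+2\delta K+K^{AB}\delta\mu_{AB})$. Since $\sqrt\mu\,\delta K\simeq-K\delta\sqrt\mu$, this gives the known result \cite{PCMP,LMPS,HF}
\begin{equation}\label{EH}
\Theta\simeq\frac{\sqrt\mu}{4}\,\delta T+\frac{\sqrt\mu}{16\pi}\left(K^{AB}-K\mu^{AB}\right)\delta\mu_{AB}.
\end{equation}
The first term is $s\delta T$. The second is the work done by a viscous stress: a flux, linear in the force $\dot\mu_{AB}$, multiplies the variation of a state variable. We shall look for the same structure in every theory.

\subsection{The direct generalization}

In the first term of $\theta^r$ in \eq{theta}, the index $d$ is tangent to $\cN$. Among the corresponding connection components, $\kappa$ occurs only in $\Gamma^u_{uu}=-\Gamma^r_{ru}=\kappa$. The components $\Gamma^A_{BC}$ are those of the cut, and their variation has the form $\hD\delta\mu$. Every other nonzero component is a multiple of $K_{AB}$, $\beta_A$ or $\bar K_{AB}$, possibly with a raised index. Property (ii) and one transverse integration by parts then give
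\begin{equation}\label{start}
\Theta=s_W\,\delta T+\sum\sqrt\mu\,A\cdot\delta Y+\partial_A(\ldots)^A,\qquad s_W=-8\pi\sqrt\mu\,P^{ruru}.
\end{equation}
Here $s_W$ is the Wald entropy density \cite{Wald,IW}. Since $\theta^r=\theta_u$ on $\cN$, each term of the finite sum has $Y\in\cW_w$ and $A\in\cW_{1-w}$ for some integer $w$. We call this a term of \emph{type} $w$.

For a Lanczos-Lovelock model, $\Theta=U_a{}^{bdr}\delta\Gamma^a_{bd}$ with $U=2\sqrt{-g}P$. Up to normalization this is the expression studied in \cite{CP}, where stationarity conditions are used to discard the sum in \eq{start}.

It is tempting to keep the sum and call it work. A term of type zero is indeed of the kind found in \eq{EH}. For $w\neq0$, however, \eq{clock} shows that $A\cdot\delta Y$ contains $w\dot f\,A\cdot Y$. Such a term responds to a change in the rate of the clock even when the cut is not moved. As we shall see, these terms contain part of the entropy.

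\section{Thermodynamics Related to a General Action}\label{sec:main}

We begin with an algebraic observation. A generator of weight $m\geq1$ carries at least $m-1$ factors of $\cD$, because each $Z$ in \eq{gen} has weight at most one. It therefore equals $\cD^{m-1}y$, where $y$ is a generator of weight one. Inspection of \eq{gen} shows that $y$ is a force, up to a constant factor.

\subsection{A Killing horizon}\label{sec:killing}

By a Killing horizon we mean a configuration in which all fields are independent of $u$, $\kappa$ is constant and $\varphi=0$. The last two conditions hold automatically if the fields extend smoothly to a bifurcation surface. All forces then vanish on $\cN$. By the observation above, so does every element of $\cW_w$ with $w>0$.

Consider a variation from one Killing horizon to another. In each term $A\cdot\delta Y$, either $A$ or $Y$ has positive weight, so the term vanishes. On a closed cut we obtain
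\begin{equation}\label{killing}
\int d^{D-2}x\,\Theta=S_W\,\delta T,\qquad S_W=\int d^{D-2}x\,s_W .
\end{equation}
This much is implicit in \cite{IW}.

\subsection{Generalization to an arbitrary null surface}

We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \emph{For every Lagrangian of the form (\ref{action}) there are densities $s,\rho\in\sqrt\mu\,\cW_0$, finitely many state variables $X^\Lambda\in\cW_0$ and fluxes $\Pi_\Lambda\in\sqrt\mu\,\cW_1$ such that}
\begin{equation}\label{main}
\Theta\simeq s\,\delta T+\rho\cdot\delta\varphi+\sum_\Lambda\Pi_\Lambda\cdot\delta X^\Lambda .
\end{equation}
\emph{The identity holds on every null surface, for all fields and for all variations preserving \eq{gnc}. Each $\Pi_\Lambda/\sqrt\mu$ is a linear combination of forces whose coefficients are state variables.}
\medskip

We call any $s$ that occurs in an identity of this form \emph{admissible}.

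To prove the theorem, take a product in $\cW_w$ with $w\geq1$. It contains a generator of positive weight, so it can be written as $(\cD^ny)\cdot M$ with $y$ a force and $n\geq0$. The Leibniz rule gives
\begin{equation}
(\cD^ny)\cdot M=\cD\Big[\sum_{i=0}^{n-1}(-1)^i(\cD^{n-1-i}y)\cdot\cD^iM\Big]+(-1)^n\,y\cdot\cD^nM .
\end{equation}
Hence every $Y\in\cW_w$ with $w\geq1$ has a decomposition
\begin{equation}\label{split}
Y=\cD Y'+\sum_y y\cdot Y_y,\qquad Y',\,Y_y\in\cW_{w-1},
\end{equation}
where the sum runs over finitely many forces. For $w=1$ the term $\cD Y'=\dot Y'$ is itself a force. Thus every element of $\cW_1$ is a linear combination of forces with coefficients in $\cW_0$, which proves the last assertion of the theorem.

A term of type zero already has the form $\Pi\cdot\delta X$. We remove the other types from \eq{start} in three steps.

\emph{Step 1: negative types.} For $w<0$ we write
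\begin{equation}\label{step1}
\sqrt\mu\,A\cdot\delta Y=\sqrt\mu\,\delta(A\cdot Y)-\sqrt\mu\,Y\cdot\delta A .
\end{equation}
The two terms on the right have types $1$ and $1-w\geq2$. After this step no negative types remain.

\emph{Step 2: types $w\geq2$.} Insert \eq{split}. The variation of each product $y\cdot Y_y$ gives terms of types $1$ and $w-1$. For the remaining piece we use
\begin{equation}
\delta(\cD Y')=\partial_u\delta Y'-(w-1)\kappa\,\delta Y'-(w-1)Y'\delta\kappa .
\end{equation}
Since $A$ has weight $1-w$, it follows that
\begin{equation}\label{step2}
\sqrt\mu\,A\cdot\delta(\cD Y')=\partial_u\!\left(\sqrt\mu\,A\cdot\delta Y'\right)-\sqrt\mu\,(\cD A+KA)\cdot\delta Y'-2\pi(w-1)\sqrt\mu\,(A\cdot Y')\,\delta T .
\end{equation}
The second term has type $w-1$. The third contributes to $s$, and its coefficient $A\cdot Y'$ is a state variable. This step lowers the highest type present and creates no negative types. After finitely many repetitions only types $0$ and $1$ remain.

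\emph{Step 3: type one.} Now $A\in\cW_0$ and $Y=\sum y\cdot Y_y$ with $Y_y\in\cW_0$. Varying $Y_y$ gives a term of type zero. What is left has the form $\sqrt\mu\,B\cdot\delta(\hD^jy_0)$, where $B\in\cW_0$ and $y_0$ is one of the quantities in \eq{forces}. For any transverse tensor $W$,
\begin{equation}
\delta(\hD W)=\hD\,\delta W+W*\hD\,\delta\mu .
\end{equation}
We apply this $j$ times and integrate by parts along the cut. By property (i), the terms containing $\delta\mu$ become terms of type zero. The remainder is $\sqrt\mu\,B'\cdot\delta y_0$ with $B'\in\cW_0$. There are three cases:
\begin{align}
\sqrt\mu\,B'\cdot\delta\dot X&\simeq-\partial_u(\sqrt\mu\,B')\cdot\delta X,\label{3a}\\
\sqrt\mu\,B'^A\,\delta(\partial_AT)&\simeq-\partial_A(\sqrt\mu\,B'^A)\,\delta T,\label{3b}
\end{align}
and $\sqrt\mu\,B'\cdot\delta\varphi$. The first is of type zero, the second adds a transverse divergence to $s$, and the third contributes to $\rho$. This completes the proof.

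\medskip
The proof is a finite algorithm for $s$. It also shows that terms of types $0$ and $1$ can change $s$ only by a transverse divergence, a fact we shall use in Sec.~\ref{sec:closed}.

The restriction to variations preserving \eq{gnc} is not essential. Appendix \ref{app:id} shows that a completely general variation only adds terms $j^A\delta g_{uA}+e\,\delta g_{uu}$ to \eq{main}. These vanish when $\cN$ stays null with the same generators.

The other half of the correspondence follows by subtracting the surface term $\int du\,d^{D-2}x\,(Ts+\rho\cdot\varphi)$ from the action. The surface variation then becomes
\begin{equation}
\Theta-\delta(Ts+\rho\cdot\varphi)\simeq-T\,\delta s-\varphi\cdot\delta\rho+\sum_\Lambda\Pi_\Lambda\cdot\delta X^\Lambda .
\end{equation}
For metric and scalar fields there is no $\varphi$. If the forces vanish in the background, the two surface variations are then $s\delta T$ and $-T\delta s$, however the variation depends on time. If the forces do not vanish, the only correction is the work done by the fluxes.

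\section{Describing the Dynamics in Terms of the Conjugate Variables}\label{sec:dyn}

In this section the cuts are closed, $s$ is any admissible density, and $S=\int d^{D-2}x\,s$.

\subsection{An exact balance law}

We evaluate \eq{main} on a change of clock, as is done for general relativity in \cite{HF}. Since $\xi^r=0$ on $\cN$, \eq{noether} shows that $\Theta(\pounds_\xi)$ equals $-\sqrt\mu\,fC_{uu}$ plus total derivatives. Equation (\ref{clock}) then gives
\begin{equation}
-\sqrt\mu\,fC_{uu}\simeq\frac{s}{2\pi}\,\partial_u(\dot f+\kappa f)+\rho\cdot\partial_u(f\varphi)+f\sum_\Lambda\Pi_\Lambda\cdot\dot X^\Lambda .
\end{equation}
Take $f(u)$ of compact support and integrate over $\cN$. Since $f$ is otherwise arbitrary, on each cut we have
\begin{equation}\label{balance}
\int d^{D-2}x\left(T\dot s+\varphi\cdot\dot\rho\right)-\frac{\ddot S}{2\pi}
=\int d^{D-2}x\Big(\sqrt\mu\,C_{uu}+\sum_\Lambda\Pi_\Lambda\cdot\dot X^\Lambda\Big).
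\end{equation}
On shell, $C_{uu}=T_{uu}$ is the flux of matter energy. The last term is exactly a quadratic form in the forces, with state variables as coefficients. For \eq{EH}, this law is the integrated Raychaudhuri equation.

One can always choose $u$ so that $\kappa$ is a nonzero constant on a given finite portion of $\cN$. Then, on shell,
\begin{equation}\label{dyn}
T\frac{d}{du}\Big(S-\frac{\dot S}{\kappa}\Big)
=\int d^{D-2}x\Big(\sqrt\mu\,T_{uu}-\varphi\cdot\dot\rho+\sum_\Lambda\Pi_\Lambda\cdot\dot X^\Lambda\Big).
\end{equation}
To first order about a Killing horizon, $S-\dot S/\kappa$ is the dynamical entropy of \cite{HWZ,VY}. Equation (\ref{dyn}) extends its physical process law to processes of any size.

A second consequence concerns a cut on which all forces vanish at one instant. This happens at $u=0$ whenever the fields are invariant under $(u,r)\to(-u,-r)$, because quantities of odd weight, as well as $\kappa$, are then odd in $u$. On such a cut,
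\begin{equation}\label{focus}
\dot S=0,\qquad \ddot S=-2\pi\int d^{D-2}x\sqrt\mu\,C_{uu}.
\end{equation}
On shell, the null energy condition therefore gives $\ddot S\leq0$ there, for all values of the couplings. The cut can be far from equilibrium, since components of even weight such as $R_{uAuB}$ are unrestricted.

\subsection{How far the entropy is fixed}

The algorithm involves choices, but they do not affect the entropy near equilibrium.

On a Killing horizon, consider the variation $\delta\alpha=\text{constant}$ with all else fixed. It leads to another Killing horizon, so $\vartheta^u$ is independent of $u$. Since $\Pi_\Lambda=0$ and $\delta\varphi=0$, \eq{main} gives $\int d^{D-2}x\,\Theta=S\,\delta T$. Comparison with \eq{killing} shows that $S=S_W$.

Next we linearize \eq{balance} about a Killing horizon. The quantities $\dot s$, $\dot\rho$, $\varphi$, $\Pi_\Lambda$, $\dot X^\Lambda$ and $C_{uu}$ all vanish in the background. In terms of a background affine parameter $\lambda(u)$ we find
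\begin{equation}\label{lin}
\partial_\lambda^2\,\delta S=-2\pi\int d^{D-2}x\sqrt\mu\,\delta C_{\lambda\lambda}.
\end{equation}
This holds off shell, and $\delta S$ at $\lambda=0$ depends only on the variation near that cut. We may therefore switch the variation off at large $\lambda$. Multiplying by $\lambda$ and integrating gives
\begin{equation}
\delta S\big|_{\lambda=0}=-2\pi\int_0^\infty d\lambda\,\lambda\int d^{D-2}x\sqrt\mu\,\delta C_{\lambda\lambda}.
\end{equation}
The right side does not involve any of our choices. It is also unchanged if $\lambda$ is rescaled by a different factor on each generator. Wall's entropy is constructed to satisfy \eq{lin} \cite{Wall,HKR}, so it has the same first variation as $S$.

Wall's construction leaves open the terms of second order in quantities of positive weight. Admissibility restricts these terms too, because it implies \eq{focus}. The next section shows this explicitly.

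\section{Entropy for Lagrangians Built from the Curvature Tensor}\label{sec:closed}

\subsection{A closed formula}

Let the $\cI_i$ be polynomials in the curvature tensor without derivatives, and write $F_i=\partial F/\partial\cI_i$. In this section $\sim$ denotes equality up to total derivatives and terms of types $0$ and $1$.

The only other term in \eq{start} comes from $\Gamma^u_{AB}=-\bar K_{AB}$ and $\Gamma^A_{rB}=\bar K^A{}_B$. Using \eq{step1}, we find
\begin{equation}
\Theta-s_W\delta T\sim4\sqrt\mu\,P^{rArB}\,\delta\bar K_{AB}\sim-4\sqrt\mu\,\bar K_{AB}\,\delta P^{rArB}.
\end{equation}
The component $P^{rArB}$ has weight two. The only curvature component of weight greater than one is
\begin{equation}\label{Q}
Q_{AB}\equiv R_{uAuB}=-\cD K_{AB}+K_{AC}K^C{}_B .
\end{equation}
Let a subscript $t$ mean that $Q_{AB}$ is replaced by $tQ_{AB}$, with the other independent curvature components fixed. The fundamental theorem of calculus gives
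\begin{equation}\label{M}
P^{rArB}=\sum_iF_i\left(\frac{\partial\cI_i}{\partial R_{rArB}}\right)_{t=0}+M^{ABCD}Q_{CD},\qquad
M^{ABCD}=4\sum_iF_i\int_0^1dt\left(\frac{\partial^2\cI_i}{\partial R_{rArB}\,\partial R_{uCuD}}\right)_t .
\end{equation}
The derivatives carry the symmetries of the curvature tensor, which accounts for the factor $4$.

Each monomial in the first sum has weight two and contains no $Q$. It therefore has a factor of weight one, and is a product of two elements of $\cW_1$. Its variation produces only terms of type one. The same holds for the term $K_{AC}K^C{}_B$ in \eq{Q}. Varying $M\in\cW_0$ produces a term of type zero. Equation (\ref{step2}) with $w=2$ now gives
\begin{equation}
\Theta-s_W\delta T\sim4\sqrt\mu\,M^{ABCD}\bar K_{AB}\,\delta(\cD K_{CD})\sim-8\pi\sqrt\mu\,M^{ABCD}\bar K_{AB}K_{CD}\,\delta T .
\end{equation}
Up to a transverse divergence, an admissible entropy density is therefore
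\begin{equation}\label{closed}
s=-8\pi\sqrt\mu\left(P^{ruru}+M^{ABCD}\bar K_{AB}K_{CD}\right).
\end{equation}
This expression involves only the spacetime curvature and the null normals and extrinsic curvatures of the cut. It is unchanged under local boosts of the normals, so it does not depend on the rest of the foliation.

For $L=F(R)$ one has $M=0$ and $s=4\pi\sqrt\mu\,F'(R)$, which is the entropy of \cite{JKM}. For $L=R_{abcd}R^{abcd}$ one finds $s=-16\pi\sqrt\mu\,(R_{urur}+K_{AB}\bar K^{AB})$, in agreement with \cite{Dong,Camps,Wall}.

The formula extends to Lagrangians that also depend on $\Box^k\cI_i$ and $\nabla_a\cI_i\nabla^a\cI_j$, with $F_i$ replaced by the variational derivative of $L$ with respect to $\cI_i$. Indeed, the additional integrations by parts produce only variations of scalars, of their $u$ derivatives and of $\mu_{AB}$. These are terms of types $0$ and $1$.

\subsection{Lanczos-Lovelock models and Dong's entropy}

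Some additions to $s$ preserve admissibility. Let $y,y'\in\cW_1$ and $z,z'\in\cW_{-1}$, let $\Delta=yy'zz'$ with any complete contraction, and put $q=\cD y$. The Leibniz rule gives
\begin{equation}
y'zz'\,\delta q=y'z'\,\delta(qz)+y'z\,\delta(qz')-y'\,\delta(qzz').
\end{equation}
After multiplication by $\sqrt\mu$, the terms on the right have types $1$, $1$ and $0$. By \eq{step2}, the left side is then $\sim-2\pi\sqrt\mu\,\Delta\,\delta T$. Hence
\begin{equation}\label{free}
\sqrt\mu\,\Delta\,\delta T\sim0 .
\end{equation}
Any such $\sqrt\mu\,\Delta$ can thus be added to $s$, together with a suitable transverse divergence.

Now let $L$ be polynomial, and take $N=1$ and $L=\cI_1$. Dong's entropy \cite{Dong} has the form of \eq{closed}, with a different rule in place of the integral over $t$. One first shifts the curvature components of even weight by terms quadratic in the extrinsic curvatures. Each monomial of the second derivative of $L$ is then divided by $1+n_2+n_1/2$. Here $n_2$ counts its factors of weight $\pm2$, and $n_1$ counts its factors of weight $\pm1$.

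A monomial with $n_1>0$ has total weight zero, so it is a product $y'z'$. By \eq{free}, its coefficient does not affect admissibility. Every other monomial has $p$ factors of $R_{uAuB}$ and $p$ factors of $R_{rArB}$, for some $p\geq0$. The two rules multiply it by
\begin{equation}\label{weights}
\frac{1}{p+1}\quad\text{in \eq{closed}},\qquad\qquad \frac{1}{2p+1}\quad\text{in Dong's formula}.
\end{equation}

Dong's entropy is therefore admissible, up to a transverse divergence, whenever only $p=0$ occurs. This covers all Lagrangians of degree at most three in the curvature. It also covers all Lanczos-Lovelock models. There the two derivatives use up the indices $u$ and $r$ in both rows of the determinant tensor, leaving only $R_{ABCD}$. For these models Dong's formula equals the Jacobson-Myers entropy \cite{JM,Dong}, which is thus conjugate to $T$ with no stationarity condition.

At quartic order the difference in \eq{weights} matters. Appendix \ref{app:ex} treats $L=(R_{abcd}R^{abcd})^2$ with an undetermined factor $\gamma$ multiplying the $p=1$ terms. It shows, directly from the field equations, that \eq{focus} requires $\gamma=1/2$. Neither Dong's value $\gamma=1/3$ nor the linear truncation $\gamma=0$ is admissible. This does not conflict with the derivation in \cite{Dong}, which concerns entanglement entropy and makes no claim about focusing.

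\section{Concluding Remarks}

The correspondence found in \cite{PMP,CP} between the gravitational action and the pair $(s,T)$ needs neither stationarity nor second order field equations. In every theory of the form (\ref{action}), and on every null surface, the surface variation consists of $s\delta T$, the analogous term for the potentials, and the work of fluxes that are linear in the forces. The corrections to the Wald density come from \eq{step2}, apart from a divergence. They appear because the derivative along the generators contains the temperature.

We have not proved a second law. The quadratic form in \eq{balance} is indefinite even in general relativity, and there are obstructions to local entropy laws in Einstein-Gauss-Bonnet gravity \cite{SM}. The entropy is also not unique far from equilibrium, as \eq{free} shows, although \eq{focus} limits the freedom. Finally, the entropy produced by the general algorithm may depend on the foliation beyond first order. For the theories of Sec.~\ref{sec:closed} it can be chosen to depend on the cut alone. Whether such a choice exists in every theory remains open.

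\appendix

\section{Proofs of Statements Used in the Text}\label{app:id}

\emph{Commuting derivatives.} The $u$ derivative of the connection of the cut has the form $\hD\dot\mu$. For $Y$ of weight $w$ we therefore have
\begin{equation}\label{comm}
[\hD_A,\partial_u]Y=\hD\dot\mu*Y,\qquad [\hD_A,\cD]Y=-w(\partial_A\kappa)Y+\hD\dot\mu*Y .
\end{equation}
By induction on $k$, applying $\hD$ to a generator $\cD^k\hD^jZ$ gives a polynomial in the generators of the same weight. Applying $\cD$ to a generator gives another generator.

\emph{Property (ii).} At $r=0$, a component $Y$ of $\nabla^kR$ or $\nabla^k\psi$ is a universal polynomial in $\mu^{AB}$ and in the $u$ and $x$ derivatives of $\Phi$ and $\kappa$. It is a tensor under $x^A\to x'^A(x)$. Using normal coordinates on the cut at a given point, we can express the $x$ derivatives through $\hD$ and $\hD^j\hat R$. We then move all $u$ derivatives to the left by \eq{comm}, treating $\dot\mu_{AB}$ as one of the $Z$. On quantities of definite weight we substitute $\partial_u=\cD+w\kappa$. The result is a universal polynomial in the generators and in $\kappa,\dot\kappa,\ddot\kappa,\ldots$.

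Now change the clock to an affine parameter of the null geodesic of $\cN$ through the given point, with $h'=1$ at that point. The values there of $Y$ and of all the tensors in \eq{gen} are unchanged, while $\kappa$ and all its $u$ derivatives become zero. We may therefore drop the terms containing them. Finally, the behaviour of $Y$ under constant rescalings of $u$ selects the monomials of weight $w$. This proves (ii).

\emph{Property (i).} The nonzero components of the spacetime metric and volume form on $\cN$ are $g_{ur}=1$, $\mu_{AB}$ and $\pm\hat\epsilon$. By the preceding argument, each $\cI_i$ is thus a polynomial of weight zero in the generators. Property (i) now follows from the statements after \eq{comm}, the Leibniz rule and the chain rule.

\emph{General variations.} Given any $\delta g_{ab}$, we solve $(\pounds_\zeta g)_{ra}=\delta g_{ra}$ with $\zeta=0$ on $\cN$. For the metric (\ref{gnc}) these equations read
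\begin{equation}
g_{ab}\,\partial_r\zeta^b+\partial_a\zeta^u=\delta g_{ra}.
\end{equation}
The equation with $a=r$ is $2\partial_r\zeta^u=\delta g_{rr}$, which fixes $\zeta^u$. The others then fix the remaining components by integration in $r$. The derivatives of $\zeta$ on $\cN$ are local in $\delta g$. We can now write
\begin{equation}
\delta g=\delta_0g+\pounds_\zeta g+\delta g_{uu}\big|_{\cN}\,du^2+2\,\delta g_{uA}\big|_{\cN}\,du\,dx^A,\qquad \delta\psi=\delta_0\psi+\pounds_\zeta\psi,
\end{equation}
where $\delta_0$ preserves \eq{gnc}.

The theorem applies to $\delta_0$. Since $\zeta$ vanishes on $\cN$, \eq{noether} gives $\Theta(\pounds_\zeta)\simeq0$. On the last two terms of $\delta g$, $\Theta$ acts as a linear differential operator along $\cN$. Integration by parts reduces it to $e\,\delta g_{uu}+j^A\delta g_{uA}$, with $e$ and $j^A$ local. Thus \eq{main} holds for every variation once these two terms are added, with $\delta T$, $\delta\varphi$ and $\delta X^\Lambda$ computed from $\delta_0$.

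\section{A Quartic Example}\label{app:ex}

Let $L=\cI^2$ with $\cI=R_{abcd}R^{abcd}$, so that $P^{abcd}=4\cI R^{abcd}$. Take the cuts to be flat tori of dimension $n=D-2$, with
\begin{equation}
ds^2=2\,du\,dr+e^{2\omega}\delta_{AB}\,dx^Adx^B,\qquad \omega=\tfrac12au^2+\tfrac12br^2+c\,ur ,
\end{equation}
where $a$, $b$ and $c$ are constants. This metric is invariant under $(u,r)\to(-u,-r)$. Let $i,j,k$ run over $u,r$, and let subscripts on $\omega$ denote derivatives. The nonzero curvature components are
\begin{equation}
R_{iAjB}=-(\omega_{ij}+\omega_i\omega_j)\mu_{AB},\qquad
R_{ABCD}=-\omega_i\omega^i\,(\mu_{AC}\mu_{BD}-\mu_{AD}\mu_{BC}).
\end{equation}
At $u=r=0$ we have $\cI=8n(ab+c^2)$.

We first compute $C_{uu}$ from the standard expression
\begin{equation}
\tfrac12C_{uu}=E_{uu}=P_u{}^{def}R_{udef}+2\nabla^d\nabla^eP_{udue}.
\end{equation}
At $u=r=0$ the first term equals $16nac\,\cI$. For the second, write $P^{iAjB}=p^{ij}\mu^{AB}$. Using $\Gamma^i_{AB}=-\omega^i\mu_{AB}$, we find
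\begin{equation}
\nabla_eP^{ikje}=n\left(\omega^ip^{kj}-\omega^kp^{ij}\right).
\end{equation}
All connection components vanish at $u=r=0$. There we obtain $\nabla^d\nabla^eP_{udue}=n(\omega_{uu}p_{ur}-\omega_{ur}p_{uu})$, which is zero because $p_{ij}=-4\cI\,\omega_{ij}$. Hence
\begin{equation}\label{Cuu}
C_{uu}=256\,n^2ac\,(c^2+ab).
\end{equation}

We next compute the entropy. On $\cN$ we have $P^{ruru}=0$, $K_{AB}=au\,\mu_{AB}$ and $\bar K_{AB}=cu\,\mu_{AB}$. With $\bar Q_{AB}=R_{rArB}$,
\begin{align}
4\frac{\partial^2L}{\partial R_{rArB}\,\partial R_{uCuD}}\bar K_{AB}K_{CD}
&=4\cI\,K\cdot\bar K+32\,(Q\cdot\bar K)(\bar Q\cdot K)\nonumber\\
&=32\,n^2ac\,(c^2+2ab)\,u^2+O(u^4).
\end{align}
Inside the last bracket, $c^2$ comes from the monomials with $p=0$ and $2ab$ from those with $p=1$. Monomials with further factors of extrinsic curvature contribute only at order $u^4$. If the $p=1$ terms are multiplied by $\gamma$, the entropy density is
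\begin{equation}
s_\gamma=-256\pi\,n^2ac\,(c^2+2\gamma ab)\,u^2+O(u^4).
\end{equation}
Combining this with \eq{Cuu}, we find at $u=0$
\begin{equation}
\ddot s_\gamma+2\pi C_{uu}=512\pi\,n^2a^2bc\,(1-2\gamma).
\end{equation}
For $abc\neq0$, \eq{focus} therefore holds if and only if $\gamma=1/2$, the value given by \eq{closed}. The discrepancy can even reverse the sign. For $a=-1$, $b=5/4$ and $c=1$ we have $C_{uu}>0$, and the entropy (\ref{closed}) has a local maximum at $u=0$, whereas Dong's entropy has a local minimum.

\end{document}
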